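\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}_2}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mbp}{\mathrm{MBP}}
\newcommand{\cell}{\text{-}\mathrm{Mod}^{\omega}_{cell}}
\newcommand{\km}{\mathrm{k}^M}
\newcommand{\uiso}{{\mathcal U}^{iso}}
\newcommand{\grrep}{\mathrm{gr.rep}_{\F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\CH}{CH}

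\title{\textsc{Koszulity of isotropic Milnor K-theory\\ for surfaces and ruled threefolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tanania constructed a motivic $t$-structure with Tannakian heart on isotropic Tate motives over a smooth variety, and over a finitely generated extension $F$ of a flexible field $k$. He conjectured that the isotropic Milnor K-ring of $F/k$ is Koszul, or equivalently that the category attached to $F$ is the derived category of its heart, and proved this for finite extensions and for $k(x)$. We prove the conjecture for the function fields of all isotropic curves, surfaces and ruled threefolds. We also show that a smooth isotropic curve or surface has arbitrarily small dense open subsets over which isotropic Tate motives form the derived category of graded representations of the isotropic motivic fundamental group.
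\end{abstract}

\section{Introduction}

Isotropic motives, due to Vishik \cite{V}, are what remains of Voevodsky's motives once the varieties with no closed point of degree prime to a given prime are declared to be zero. Over a flexible field, Vishik proved that their Chow groups are the groups of cycles modulo numerical equivalence with finite coefficients \cite{V1}. At the prime 2, Tanania \cite{T1} found that the isotropic Brown--Peterson spectrum gives an especially simple theory: its cellular modules over the base field are just bigraded vector spaces.

The relative theory was developed in \cite{T}. The main theorem of that paper provides a motivic $t$-structure on the category $\mbp^{iso}_X\cell$ of compact isotropic Tate motives over a smooth isotropic variety $X$. Its heart is the category of graded representations of a pro-unipotent group $\uiso(X)$. In the same way, the function field $F$ of $X$ has a category $\mbp_{F/k}\cell$ and a group ${\mathcal U}(F/k)$. The theorem leaves open whether the group determines the whole category, that is, whether the latter is the derived category of its heart.

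For fields, this happens exactly when the isotropic Milnor K-ring $\km_*(F/k)$ is Koszul, and Tanania conjectured that it always is \cite[Conjecture 5.7 and Proposition 7.7]{T}. The conjecture is modelled on the one of Positselski and Vishik for ordinary Milnor K-theory \cite{PV,P2}, which Positselski proved for local and global fields \cite{P3}. To our knowledge, the isotropic conjecture has been established only for finite extensions and for $k(x)$ \cite[Proposition 6.6 and Corollary 6.7]{T}. In both cases the ring vanishes in degrees at least 2. For varieties the answer is negative in general, already for $\PP^1$, and it is positive for the line punctured at rational points and for split tori \cite[Theorems 8.2 and 8.4]{T}.

In this paper we treat all curves and surfaces, with no restriction on their geometry, as well as the function fields of ruled threefolds.\\

\textbf{Main results.} Fix a flexible field $k=k_0(t_1,t_2,\dots)$ with $\mathrm{char}(k)\neq 2$.

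\begin{thm}[Theorem \ref{main}]
Let $F$ be the function field of a smooth isotropic variety of dimension $d$ over $k$. Assume that $d\leq 2$, or that $d=3$ and $F=E(y)$ for an extension $E/k$ of transcendence degree $2$. Then $\km_*(F/k)$ is a Koszul algebra, non-zero exactly in degrees $0,\dots,d$, and
$$\mbp_{F/k}\cell\simeq{\mathcal D}^b(\grrep({\mathcal U}(F/k))).$$
\end{thm}

This covers $k(x_1,x_2)$ and $k(x_1,x_2,x_3)$, and for these fields it also confirms the vanishing predicted in \cite[Remark 6.8]{T}. For varieties, we obtain an isotropic counterpart of Artin's good neighbourhoods.

\begin{thm}[Theorem \ref{artin}]
Every smooth isotropic curve or surface over $k$ has a dense open subset $U$ such that
$$\mbp^{iso}_U\cell\simeq{\mathcal D}^b(\grrep(\uiso(U))).$$
\end{thm}

Both results rest on the following geometric statement. It says that, as far as finitely many symbols are concerned, any isotropic surface looks like a rational ruled surface with some sections and fibres removed.

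\begin{thm}[Theorem \ref{lin}]
Let $F$ be the function field of a regular isotropic surface, and let $f_1,\dots,f_m\in F^\times$. Then there is a subfield $k(x,y)\subset F$ of odd index such that, in $\km_1(F/k)$, each $\{f_i\}$ is a sum of classes $\{y-a\}$ with $a\in k(x)$.
\end{thm}

To prove it, we diagonalize the intersection form mod 2 on a suitable blow-up, and then realize the resulting numerical ruling by interpolation with generic coefficients. The use of generic coefficients to make unwanted zeros anisotropic is Vishik's \cite{V,V1}. Koszulity for surfaces then follows as it does for supersolvable hyperplane arrangements \cite{SY}.

In fact, for surfaces we get more: all the homology of $\km_*(F/k)$ comes from configurations of points on the affine line (Theorem \ref{large}). This is analogous to Goncharov's conjecture that multiple polylogarithms generate mixed Tate motives \cite{G}, recently proved for number fields in \cite{KRS}. Configurations lift from $E[y]/(P)$ to polynomials of degree less than $\deg P$. This allows us to climb Milnor's filtration by degree \cite{M}, and so to reach ruled threefolds. We do not settle the conjecture for non-ruled threefolds or in higher dimension; see Remark \ref{open}.\\

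\textbf{Outline.} Section 2 lists our conventions. Section 3 contains the homological algebra. In Section 4 we show how to construct rational functions with prescribed divisors, up to anisotropic components. Section 5 proves the linearization theorem for curves and surfaces, and Section 6 deduces our cases of the Koszulity conjecture. Section 7 deals with open curves and surfaces.

\section{Notation}

\begin{tabular}{c|l}
$k$ & flexible field $k_0(t_1,t_2,\dots)$, of characteristic $\neq 2$\\
$k(z)$ & residue field of a point $z$\\
$\km_*(F)$ & Milnor K-theory of $F$ modulo 2\\
$K_*(F)$ & short for the isotropic Milnor K-ring $\km_*(F/k)$\\
$H_*(R)$ & $\tor^R_*(\F,\F)$\\
$\B(\Sigma)$ & Arnold algebra of a set $\Sigma$\\
$N(X)$ & divisors on $X$ modulo numerical equivalence mod 2\\
$\grrep(G)$ & finite-dimensional graded representations of $G$\\
\end{tabular}\\

Varieties and curves are integral, and field extensions of $k$ are finitely generated. Degrees and intersection numbers are taken over $k$. A closed point is \emph{odd} or \emph{even} according to its degree. A scheme of finite type over $k$ is \emph{isotropic} if it has an odd point, and \emph{anisotropic} otherwise.

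An \emph{algebra} is a commutative graded $\F$-algebra $R=\bigoplus_{i\geq 0}R_i$ with $R_0=\F$. No finiteness is assumed, and $R_+$ denotes the augmentation ideal. References to \cite{T} follow the numbering of the arXiv version.

\section{Koszul algebras and large homomorphisms}

We begin with two criteria for Koszulity. The first is a graded form of a theorem of Levin \cite{L}, and the second belongs to a family of criteria due to Positselski \cite{P1}. Since our algebras are not Noetherian, we give the proofs.

\begin{dfn}
A graded module $M$ over an algebra $R$ is \emph{linear} if $\tor^R_i(\F,M)$ is concentrated in internal degree $i$ for every $i$. The algebra $R$ is \emph{Koszul} if $\F$ is a linear $R$-module. A homomorphism $R\to S$ is \emph{large} if $H_*(R)\to H_*(S)$ is surjective.
\end{dfn}

Given a homomorphism $R\to S$, let $A=\bigoplus_i R_+^{\otimes i}\otimes S$ be the bar complex. It is a complex of free $S$-modules with homology $\tor^R_*(\F,S)$, and $A\otimes_S\F$ has homology $H_*(R)$. The shuffle product makes $A$ a differential graded $S$-algebra, whose part of internal degree 0 is $\F$. The bar complex also shows that $H_i(R)$ lives in internal degrees at least $i$, and that $H_*$ commutes with filtered colimits.

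\begin{lem}\label{levin}
Let $R$ be Koszul. A homomorphism $R\to S$ is large if and only if $S$ is a linear $R$-module. In this case $S$ is Koszul.
\end{lem}
\begin{proof}
Suppose that the homomorphism is large. Then $S$ is clearly Koszul. Let $Q$ be a minimal free resolution of $\F$ over $S$. The complex $A\otimes_SQ$ has homology $H_*(R)$, and its projection to $\F\otimes_SQ=H_*(S)$ induces the natural map. Hence a homogeneous basis of $H_*(S)$ lifts to homogeneous cycles of $A\otimes_SQ$. These define an $A$-linear chain map
$$A\otimes H_*(S)\longrightarrow A\otimes_SQ.$$
Both sides are free over $A$, and the map is bijective modulo the augmentation ideal of $A$. By the graded Nakayama lemma it is an isomorphism. Thus $H_*(R)\cong\tor^R_*(\F,S)\otimes H_*(S)$, and so $S$ is linear over $R$.

Conversely, suppose that $S$ is linear. Each $\tor^R_b(\F,S)$ lives in a single internal degree, so $S_+$ acts trivially on it. The change of rings spectral sequence therefore reads
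$$E^2_{a,b}=H_a(S)\otimes\tor^R_b(\F,S)\Longrightarrow H_{a+b}(R).$$
Assume inductively that $H_{a'}(S)$ lives in internal degree $a'$ for $a'<a$. The differentials leaving $E^2_{a,0}=H_a(S)$ then have targets of internal degree $a-1$, so they vanish. It follows that $H_a(R)\to H_a(S)$ is onto, and that $H_a(S)$ lives in internal degree $a$.
\end{proof}

\begin{lem}\label{ext}
Let $R\subset S$ be algebras with $R$ Koszul. Suppose that $S/R$ is a linear $R$-module with degrees raised by one. Then $S$ is Koszul.
\end{lem}
\begin{proof}
Let $A_+$ be the kernel of $A\to\F$. Its $b$-th homology is $\tor^R_b(\F,S/R)$. This lives in internal degree $b+1$, so $S_+$ acts trivially on it. There is an exact sequence
$$H_i(R)\longrightarrow H_i(S)\longrightarrow H_{i-1}(A_+\otimes^{\mathbb L}_S\F).$$
The last term is filtered by subquotients of $H_a(S)\otimes\tor^R_b(\F,S/R)$ with $a+b=i-1$. By induction on $i$ these live in internal degree $i$, and hence so does $H_i(S)$.
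\end{proof}

\begin{dfn}
The \emph{Arnold algebra} $\B(\Sigma)$ of a set $\Sigma$ has generators $\omega_{ab}=\omega_{ba}$ of degree 1, for distinct $a,b\in\Sigma$, and relations
$$\omega_{ab}^2=0,\qquad \omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0.$$
\end{dfn}

\begin{rem}\label{arnold}
By Arnold's basis theorem \cite{Ar}, if $y\notin\Sigma$, then $\B(\Sigma\cup\{y\})$ is a free $\B(\Sigma)$-module with basis $1$ and the $\omega_{ya}$ for $a\in\Sigma$. Lemma \ref{ext} then recovers the well-known fact that $\B(\Sigma)$ is Koszul. Both statements pass from finite to infinite sets by filtered colimits.
\end{rem}

The link with motives is provided by the following result, which builds on work of Positselski \cite{P2}.

\begin{thm}[{\cite[Theorems 3.11, 7.1, 7.2 and Proposition 7.7]{T}}]\label{tan}
Let $X$ be a smooth isotropic variety with function field $F$.
\begin{enumerate}
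\item If $\mbp^{p,q}_{iso}(X)=0$ for $p\neq q$, and $\bigoplus_q\mbp^{q,q}_{iso}(X)$ is Koszul, then $\mbp^{iso}_X\cell\simeq{\mathcal D}^b(\grrep(\uiso(X)))$.
\item If $\km_*(F/k)$ is Koszul, then $\mbp_{F/k}\cell\simeq{\mathcal D}^b(\grrep({\mathcal U}(F/k)))$.
\end{enumerate}
\end{thm}

\section{Isotropic Milnor K-theory and divisors}

In this section we give a criterion for a function to vanish in $K_1(F)$, and we prove an interpolation result. By definition, $K_*(F)$ is the quotient of $\km_*(F)$ by the ideal of elements killed by some non-zero pure symbol of $\km_*(k)$ \cite[Definition 5.1]{T}. We need the following properties.

\begin{prop}\label{basic}
\leavevmode
\begin{enumerate}
\item The restrictions, transfers and residues of Milnor K-theory make $K_*$ a cycle module in the sense of Rost. In particular, there is an exact sequence
\begin{equation}\label{milnor}
0\to K_*(E)\to K_*(E(y))\xrightarrow{(\partial_P)}\bigoplus_P K_{*-1}(E_P)\to 0,
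\end{equation}
where $P$ runs over the monic irreducible polynomials and $E_P=E[y]/(P)$.
\item For a finite extension $\ell/k$, the ring $K_*(\ell)$ is $\F$ if $[\ell:k]$ is odd, and $0$ otherwise.
\item If $Y$ is an anisotropic variety, then $K_*(k(Y))=0$.
\item If a variety $Y$ has a regular odd point, then $K_i(k(Y))\neq 0$ for $0\leq i\leq\dim Y$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), see \cite[Remark 5.9]{T} and \cite[Proposition 2.2]{R}. For (2), see \cite[Remark 5.3 and Proposition 6.6]{T}.

For smooth $Y$, statement (3) is part of \cite[Proposition 5.2]{T}. In general, choose a finite purely inseparable extension $k'/k$ such that $(Y_{k'})_{red}$ is generically smooth. The field $k'$ is flexible, and $(Y_{k'})_{red}$ is anisotropic over it. Finite purely inseparable extensions have odd degree, and they induce isomorphisms on $\km_*$ which match pure symbols. So the general case follows from the smooth one.

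For (4), the symbol of a regular system of parameters at an odd point $z$ has iterated residue $1\in K_0(k(z))=\F$.
\end{proof}

\begin{rem}\label{conseq}
We call an extension $F/k$ \emph{isotropic} if $K_*(F)\neq 0$. By (3) and (4), a regular variety is isotropic if and only if its function field is, and then each of its non-empty open subsets contains an odd point. By (3), $K_*(k(z))=0$ for every point $z$ of an anisotropic scheme.

The transfer shows that $K_*(F)\to K_*(F')$ is injective when $[F':F]$ is odd. By (2) we have $\{c\}=0$ for all $c\in k^\times$. In particular $\{f,f\}=\{-1,f\}=0$ for all $f$.
\end{rem}

Any finite amount of geometric data over $k$ is defined over a subfield $k_1$ such that $k=k_1(\tau_1,\dots,\tau_m)$, where the $\tau_l$ are some of the variables $t_i$, transcendental over $k_1$, and $m$ is as large as we wish. We then say that the $\tau_l$ are \emph{fresh} for these data.

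\begin{dfn}
An open subset of an isotropic projective variety is \emph{full} if it contains all the odd points. For divisors $G$ and $G'$, we write $G\approx G'$ if they coincide on a full open subset. A line bundle, or a Cartier divisor, is \emph{numerically even} if it has even degree on every curve.
\end{dfn}

The next lemma and its corollary are versions of Vishik's argument with generic sections \cite{V,V1}.

\begin{lem}\label{generic}
Let $X$ be a projective variety, $U\subset X$ an open subset and $\LL$ a line bundle on $X$. Let $s_0,\dots,s_m$ be sections over $U$ which generate $\LL|_U$. Let $H\subset U$ be the zero scheme of $s_0+\tau_1s_1+\dots+\tau_ms_m$, where the $\tau_l$ are fresh.
\begin{enumerate}
\item The scheme $H$ is empty or integral, and it is regular if $U$ is. It misses any finite set of closed points specified in advance.
\item If $X\setminus U$ is anisotropic and $\LL$ is numerically even, then $H$ is anisotropic.
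\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $m\geq 1$. Let $U_1$ be the model of $U$ over $k_1$. The equation $\sum T_ls_l=0$ defines in $U_1\times\PP^m$ a projective bundle over $U_1$, and $H$ is its generic fibre over $\PP^m$. At a closed point $z$ of $U_1$, the section does not vanish, because $1,\tau_1,\dots,\tau_m$ are linearly independent over $k_1(z)$. This proves (1).

The Chow groups of the bundle surject onto those of its generic fibre, on which the hyperplane class is trivial. By the projective bundle theorem, $\CH_0(H)$ is therefore generated by the classes of $H\cap Y_k$, where $Y$ runs over the curves of $U_1$. Since $X\setminus U$ is anisotropic, the degree mod 2 is well defined on $\CH_0(U)$. For the same reason, the degree of $H\cap Y_k$ has the same parity as the degree of $\LL$ on the closure of $Y_k$. Hence all closed points of $H$ are even.
\end{proof}

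\begin{cor}\label{affine}
Every full open subset contains a full affine open subset.
\end{cor}
\begin{proof}
Embed $X$ in a projective space, and choose forms $s_l$ of a common even degree whose common zero set on $X$ is $X\setminus U$. By Lemma \ref{generic}, the complement of the hypersurface $s_0+\sum\tau_ls_l=0$ is full.
\end{proof}

From now on in this section, $X$ is a regular projective isotropic variety with function field $F$.

\begin{lem}\label{trivial}
If $f\in F^\times$ satisfies $\dv(f)\approx 2G$ for some divisor $G$, then $\{f\}=0$ in $K_1(F)$.
\end{lem}
\begin{proof}
Let $U$ be a full open subset on which $\dv(f)=2G$, and let $V$ be the open subset on which $f$ is invertible. Choose a fresh variable $\tau$, so that $k=k_1(\tau)$ and $X,U,V$ have models $X_1,U_1,V_1$ over $k_1$. Let $Y\to V$ be the double cover $w^2=\tau f$, which is integral. We claim that $Y$ is anisotropic.

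Otherwise, there are an extension $\ell/k$ of odd degree and a point $\xi\in V_1(\ell)$ such that $\tau f(\xi)$ is a square. The $\tau$-adic valuation of $k$ has an extension $v$ to $\ell$ whose ramification index and residue degree are both odd. By properness, $\xi$ extends to a morphism $\spec\OO_v\to X_1$. The image of the closed point has odd degree over $k_1$, so it lies in $U_1$. Near this point, $f$ is a unit times a square. Thus, with $v$ normalized, $v(f(\xi))$ is even while $v(\tau)$ is odd. This contradiction proves the claim.

Consequently $K_*(F(w))=0$. The transfer of $\{w\}$ is $\{-\tau f\}=\{f\}$, which is therefore zero.
\end{proof}

We can now prescribe the divisors of several translates of a single function.

\begin{prop}\label{interp}
Let $a_1,\dots,a_n\in F$ be distinct, let $G_1,\dots,G_n$ be numerically even divisors, and let $U\subset X$ be a full open subset. Suppose that for each closed point $z\in U$ there is an index $i$ with the following property: for every $j\neq i$, the inequalities
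$$G_j\leq G_i,\qquad G_j\leq\dv(a_i-a_j)$$
hold near $z$, and at least one of them is an equality near $z$. Then there is $y\in F$ such that $\dv(y-a_j)\approx G_j$ for all $j$.
\end{prop}
\begin{proof}
By Corollary \ref{affine} we may assume that $U$ is affine. Regard $\LL_j=\OO_U(-G_j)$ as a subsheaf of the constant sheaf $F$, and put $\MM=\bigcap_j\LL_j$. Near a point $z$ with index $i$, the hypothesis gives
$$\MM=\LL_i,\qquad \LL_j=\MM+\OO_U\cdot(a_i-a_j)\quad\text{for all }j.$$
Hence the sheaf $\bigcap_j(a_j+\LL_j)$ equals $a_i+\MM$ near $z$. It is thus a torsor under the line bundle $\MM$, and it has a global section $y_0$ because $U$ is affine.

Choose sections $s_1,\dots,s_m$ generating $\MM$. Near $z$ we have $y_0\equiv a_i$ modulo $\MM$. So, for every $j$, the sections $y_0-a_j,s_1,\dots,s_m$ generate $\LL_j$. Put $y=y_0+\sum\tau_ls_l$ with fresh $\tau_l$. By Lemma \ref{generic}, the section $y-a_j$ of $\LL_j$ has anisotropic zero scheme, which is the assertion.
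\end{proof}

\section{Linearization on curves and surfaces}

Here we construct coordinates in which finitely many given functions become products of linear factors. For a regular projective curve or surface $X$, let $N(X)$ be the group of divisors modulo the numerically even ones. It is a finite-dimensional $\F$-vector space. For a surface, the intersection pairing mod 2 is non-degenerate on it.

A prime divisor whose function field is not isotropic has class zero in $N(X)$, since its normalization has only even points. In particular, $G\approx G'$ implies $G=G'$ in $N(X)$.

We first find, on a blow-up of any surface, curves which intersect mod 2 like the sections and fibre components of a ruling.

\begin{prop}\label{config}
Let $X_0$ be a regular projective isotropic surface and $D\subsetneq X_0$ a closed subset. There are a composition $\pi\colon X\to X_0$ of blow-ups at closed points, integers $n,r\geq 1$, and distinct regular isotropic curves
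$$S_0,\dots,S_n,\qquad C_1,\dots,C_r,\qquad C'_1,\dots,C'_r,\qquad C_\infty$$
on $X$, with the following properties.
\begin{enumerate}
\item Any two of these curves meet in at most one point, and they do so transversally. No three have a common point.
\item The set $\pi^{-1}(D)$ and the exceptional locus of $\pi$ are contained in the union of the $S_j$, of $C_1,\dots,C_r$, and of finitely many anisotropic curves.
\item The classes of $S_0,C_\infty,C_1,\dots,C_r$ form a basis of $N(X)$. For $1\leq\alpha,\beta\leq r$ and $i\neq j$, we have $C'_\alpha=C_\infty+C_\alpha$ in $N(X)$ and, modulo $2$,
$$S_0^2=S_j\cdot C_\infty=1,\qquad C_\alpha\cdot C_\beta=\delta_{\alpha\beta},$$
$$S_i\cdot S_j=S_0\cdot C_\alpha=C_\infty\cdot C_\alpha=C_\infty^2=0.$$
\end{enumerate}
\end{prop}
\begin{proof}
The exceptional curve over a closed point $z$ has self-intersection $-\deg z$, and it is isotropic exactly when $z$ is odd. We blow up in three steps. The odd points required exist by Remark \ref{conseq}.

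First, enlarge $D$ to a union of curves containing an odd point, and blow up that point. Then blow up further points over $D$ until its preimage $D'$ has regular components and normal crossings. The total transform $v$ of the first exceptional curve satisfies $v^2=1$.

Second, on each isotropic component of $D'$, blow up one odd point which lies on no other component. Also blow up two or three odd points outside $D'$, so that the number of points blown up in this step is even. Let $\Phi$ be the sum of the exceptional curves of this step. Let $S_0,\dots,S_n$ be these exceptional curves together with the strict transforms of the isotropic components of $D'$, numbered so that $S_0$ lies over a point outside $D'$. Then $\Phi^2=0$, $S_0^2=1$ and $\Phi\cdot S_j=1$ for all $j$. Moreover, $S_0$ meets no other $S_j$.

Third, blow up every point at which two of the $S_j$ meet, and call the result $X$. Replace the $S_j$ by their strict transforms, which are pairwise disjoint, and replace $\Phi$ and $v$ by their pullbacks. The above relations still hold. Let $C_1,\dots,C_s$ be the isotropic exceptional curves of this step. They are orthonormal in $N(X)$, and orthogonal to $\Phi$, $S_0$ and $v$. Property (2) already holds with these curves.

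The form is non-degenerate on the span of $\Phi,S_0,C_1,\dots,C_s$. The orthogonal complement of this span contains $v$, so it is not alternating. A non-degenerate symmetric bilinear form over $\F$ which is not alternating has an orthonormal basis \cite{Al}. Let $c_{s+1},\dots,c_r$ be such a basis of the complement.

It remains to choose curves $C_{s+1},\dots,C_r$ in these classes, a curve $C_\infty$ in the class $\Phi$, and curves $C'_\alpha$ in the classes $\Phi+C_\alpha$. Every class in $N(X)$ contains a very ample divisor, as we may add an even multiple of an ample one. We choose the curves one after another, as members of very ample linear systems with fresh coefficients. Lemma \ref{generic}(1), applied to $X$ and to each curve chosen earlier, gives their regularity and property (1). Property (3) holds by construction. Finally, all the curves have non-zero class in $N(X)$, so they are isotropic.
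\end{proof}

For $1\leq j\leq n$, let $I_j$ be the set of those $\alpha\in\{1,\dots,r\}$ for which $S_j\cdot C_\alpha$ is odd. Next we realize this configuration by functions.

\begin{prop}\label{coord}
In the situation of Proposition \ref{config}, let $F=k(X)$. Fix distinct $b_1,\dots,b_r\in k$ and an odd integer $e\geq r$. There are $x,y\in F$ and distinct $a_1,\dots,a_n\in k[x]$ such that
\begin{align}
\dv(x-b_\alpha)&\approx C_\alpha+C'_\alpha-C_\infty,\label{dx}\\
\dv(a_i-a_j)&\approx\textstyle\sum_{\alpha\in I_i\cap I_j}(C_\alpha+C'_\alpha)-eC_\infty\qquad(i\neq j),\label{da}\\
\dv(y-a_j)&\approx S_j-S_0+\textstyle\sum_{\alpha\in I_j}C_\alpha-eC_\infty.\label{dy}
\end{align}
Moreover, the following hold.
\begin{enumerate}
\item The degrees $[k(S_j):k(x)]$ and $[F:k(x,y)]$ are finite and odd.
\item In $K_1(F)$ we have $\{a_i-a_j\}=\sum_{\alpha\in I_i\cap I_j}\{x-b_\alpha\}$.
\item If $f\in F^\times$ is invertible on $X_0\setminus D$, then $\{f\}$ is a linear combination of the classes $\{y-a_j\}$.
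\end{enumerate}
\end{prop}
\begin{proof}
Expanding $S_j$ in the basis of Proposition \ref{config}(3), we find
\begin{equation}\label{expand}
S_j=S_0+C_\infty+\textstyle\sum_{\alpha\in I_j}C_\alpha\quad\text{in }N(X),\qquad 1\leq j\leq n.
\end{equation}
Since $S_i\cdot S_j=0$ and $(S_0+C_\infty)^2=1$, the number $|I_i\cap I_j|$ is odd for $i\neq j$.

Let $U$ be the complement of the even intersection points of the configuration. Two of its curves meet in $U$ only if their intersection number is odd. Hence, in $U$:
\begin{itemize}
\item the curves $S_0,\dots,S_n$ are pairwise disjoint;
\item the sets $C_1\cup C'_1,\dots,C_r\cup C'_r,C_\infty$ are pairwise disjoint;
\item for $j\geq 1$, the curve $S_j$ meets $C_\alpha$ only if $\alpha\in I_j$, and $C'_\alpha$ only if $\alpha\notin I_j$;
\item the curve $S_0$ meets none of $C_1,\dots,C_r$.
\end{itemize}
Whenever we obtain a relation $\approx$, we shrink $U$, keeping it full, so that the relation becomes an equality on $U$.

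\emph{Construction of $x$.} Apply Proposition \ref{interp} to the constants $b_\alpha$ and the numerically even divisors $C_\alpha+C'_\alpha-C_\infty$. At a point of $C_\alpha\cup C'_\alpha$ the index $\alpha$ satisfies the hypothesis, and elsewhere any index does. This gives \eqref{dx}. The zeros and poles of $x-b_1$ are disjoint in $U$, so $x$ is a morphism $U\to\PP^1$ with polar divisor $C_\infty$.

\emph{Construction of the $a_j$.} For $I\subset\{1,\dots,r\}$ put $\Pi_I=\prod_{\alpha\in I}(x-b_\alpha)$. Let $a_j=\Pi_{I_j}h_j$, where $h_j\in k[x]$ has degree $e-|I_j|$ and the coefficients of all the $h_j$ are distinct fresh variables. The polynomial
$$q_{ij}=(a_i-a_j)/\Pi_{I_i\cap I_j}=\Pi_{I_i\setminus I_j}h_i-\Pi_{I_j\setminus I_i}h_j$$
has even degree $m=e-|I_i\cap I_j|$. It is a combination, with fresh coefficients, of sections generating $\OO_{\PP^1}(m)$. By Lemma \ref{generic} its zero scheme in $\PP^1$ is anisotropic, and hence so is the preimage of this scheme in $U$. Thus $\dv(q_{ij})\approx-mC_\infty$ on $X$. This gives \eqref{da}, and (2) follows from Lemma \ref{trivial}.

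\emph{Construction of $y$.} Let $G_j$ be the right-hand side of \eqref{dy}. It is numerically even by \eqref{expand}. We check the hypothesis of Proposition \ref{interp} near a closed point $z\in U$.
\begin{itemize}
\item Suppose that $z\in S_i$ with $i\geq 1$. A curve $C_\alpha$ through $z$ has $\alpha\in I_i$, and a curve $C'_\alpha$ through $z$ has $\alpha\notin I_i$. So, for $j\neq i$,
$$G_j=\textstyle\sum_{\alpha\in I_i\cap I_j}C_\alpha-eC_\infty=\dv(a_i-a_j)\qquad\text{and}\qquad G_j\leq G_i.$$
\item Suppose that $z$ lies on none of $S_1,\dots,S_n$, but lies on $C_\alpha$ with $\alpha\in I_i$ for some $i$. Then $G_i=C_\alpha$. Let $j\neq i$. If $\alpha\in I_j$, then $G_j=G_i\leq C_\alpha+C'_\alpha=\dv(a_i-a_j)$. Otherwise $G_j=0=\dv(a_i-a_j)$ and $G_j\leq G_i$.
\item In the remaining case, all the $G_j$ equal $-S_0-eC_\infty$. This is at most $\dv(a_i-a_j)$ for all $i\neq j$, so any index will do.
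\end{itemize}
We obtain $y$ satisfying \eqref{dy}.

\emph{Proof of (1).} The points outside $U$ are even. So the degree of the polar divisor of $x|_{S_j}$ has the parity of $S_j\cdot C_\infty$, which is odd. This proves the first claim, and shows that the valuation $v_1$ of $S_1$ is trivial on $k(x)$. Since $v_1(y-a_1)=1$, the function $y$ is transcendental over $k(x)$, and
$$[F:k(x,y)]=\sum_v v(y-a_1)\,[k(v):k(x)].$$
Here $v$ runs over the normalized valuations of $F/k(x)$ with $v(y-a_1)>0$. The term of $v_1$ is odd. If the centre of such a $v$ lies in $U$, then $x$ maps it to the generic point of $\PP^1$. So the centre is a curve on which $x$ is not constant, and \eqref{dy} forces $v=v_1$. Any other $v$ is centred in the anisotropic scheme $X\setminus U$, so $K_*(k(v))=0$. As $K_*(k(x))\neq 0$, the degree $[k(v):k(x)]$ is then even by Remark \ref{conseq}.

\emph{Proof of (3).} Let $m_j$ be the order of $f$ along $S_j$, and put $g=f\prod_{j\geq 1}(y-a_j)^{-m_j}$. By Proposition \ref{config}(2) and \eqref{dy}, we have $\dv(g)\approx G$ for an integral combination $G$ of $S_0,C_\infty,C_1,\dots,C_r$. These curves form a basis of $N(X)$, and $G$ has class zero. Therefore all the coefficients of $G$ are even, and $\{g\}=0$ by Lemma \ref{trivial}.
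\end{proof}

\begin{thm}\label{lin}
Let $F/k$ be an isotropic extension of transcendence degree $1$ or $2$, and let $f_1,\dots,f_m\in F^\times$. There is a subfield $E(y)\subset F$ of odd index, with $E=k$ or $E=k(x)$ respectively, such that each $\{f_i\}\in K_1(F)$ is a sum of classes $\{y-a\}$ with $a\in E$.
\end{thm}
\begin{proof}
The field $F$ has a regular projective model $X_0$; for surfaces this is Lipman's theorem \cite{Li}. If $X_0$ is a surface, apply Proposition \ref{coord} with $D$ containing the zeros and poles of the $f_i$.

If $X_0$ is a curve, choose distinct odd points $z_0,\dots,z_n$ with $n\geq 1$, including all the odd zeros and poles of the $f_i$. Choose also distinct $a_1,\dots,a_n\in k$. As in the construction of $x$ above, Proposition \ref{interp} gives $y$ with $\dv(y-a_j)\approx z_j-z_0$. Counting the zeros of $y-a_1$ shows that $[F:k(y)]$ is odd. If $\dv(f_i)\approx\sum_{j\geq 0}m_jz_j$, then $\sum_j m_j$ is even. Hence $\{f_i\}=\sum_{j\geq 1}m_j\{y-a_j\}$ by Lemma \ref{trivial}.
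\end{proof}

\section{The Koszulity conjecture for surfaces and ruled threefolds}

We now turn to the proof of the main theorem. Let $F/k$ be isotropic. For distinct $a,b,c\in F$, expanding the Steinberg relation $\{\frac{a-b}{a-c},\frac{b-c}{a-c}\}=0$ gives the Arnold relation, in view of Remark \ref{conseq}. So there is a homomorphism
$$\beta_F\colon\B(F)\longrightarrow K_*(F),\qquad\omega_{ab}\longmapsto\{a-b\}.$$

For an isotropic extension $E/k$, let $L_n\subset K_*(E(y))$ be the subalgebra generated by the classes of the non-zero polynomials of degree at most $n$. Thus $L_0=K_*(E)$, and $K_*(E(y))$ is the union of the $L_n$. If $P$ is monic irreducible of degree $n$, reduction modulo $P$ defines a ring homomorphism
$$\rho_P\colon L_{n-1}\longrightarrow K_*(E_P),\qquad\rho_P(\xi)=\partial_P(\{P\}\xi).$$
The following is the isotropic version of a lemma of Milnor \cite[Section 2]{M}.

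\begin{lem}\label{filt}
For $n\geq 1$, the residues induce an isomorphism of $L_{n-1}$-modules
$$L_n/L_{n-1}\cong\bigoplus_{\deg P=n}K_{*-1}(E_P),$$
where $L_{n-1}$ acts through the $\rho_P$. In particular, $L_1$ is a free $K_*(E)$-module with basis $1$ and the $\{y-a\}$ for $a\in E$.
\end{lem}
\begin{proof}
If $g_1,\dots,g_m$ have degree less than $\deg P$, the symbol $\{P,g_1,\dots,g_m\}$ has residue $\{\bar g_1,\dots,\bar g_m\}$ at $P$. Its other residues occur at polynomials of smaller degree. By induction, $L_n$ surjects onto $\bigoplus_{\deg P\leq n}K_{*-1}(E_P)$. By \eqref{milnor}, it therefore consists precisely of the elements with no residue at polynomials of degree greater than $n$. This gives the isomorphism. It is linear because $\partial_P(\xi\eta)=\rho_P(\xi)\partial_P(\eta)$ for $\xi\in L_{n-1}$.
\end{proof}

\begin{thm}\label{large}
Let $F/k$ be an isotropic extension of transcendence degree $d\leq 2$. Then $\beta_F$ is large. In particular, $K_*(F)$ is Koszul. Moreover, $K_i(F)=0$ for $i>d$.
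\end{thm}
\begin{proof}
We use induction on $d$, the case $d=0$ being Proposition \ref{basic}(2). A class in $H_*(K_*(F))$ is represented by a cycle of the bar complex which involves finitely many elements of $K_*(F)$. By Theorem \ref{lin}, there is a subfield $E(y)$ of odd index such that these elements lie in
$$L_1\subset K_*(E(y))\subset K_*(F).$$
So the class comes from $H_*(L_1)$. It is now enough to prove that the restriction $\B'\to L_1$ of $\beta_F$ to $\B'=\B(E\cup\{y\})$ is large.

By Remark \ref{arnold} and Lemma \ref{filt}, the algebra $\B'$ is free over $\B(E)$, and $L_1\cong\B'\otimes_{\B(E)}K_*(E)$. Hence
$$\tor^{\B'}_*(\F,L_1)\cong\tor^{\B(E)}_*(\F,K_*(E)).$$
By induction $\beta_E$ is large, so $K_*(E)$ is linear over $\B(E)$ by Lemma \ref{levin}. Thus $L_1$ is linear over $\B'$, and the same lemma shows that $\B'\to L_1$ is large.

Finally, every element of $K_*(F)$ lies in some $L_1$ as above. By Lemma \ref{filt} and induction, $L_1$ vanishes in degrees greater than $d$.
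\end{proof}

The next step is valid in any transcendence degree.

\begin{prop}\label{ruled}
Let $E/k$ be isotropic, and suppose that $\beta_{E'}$ is large for every finite extension $E'/E$ which is isotropic over $k$. Then $K_*(E(y))$ is Koszul.
\end{prop}
\begin{proof}
It suffices to prove that every $L_n$ is Koszul. For $n=0$ this holds because $\beta_E$ is large. Assume that $L_{n-1}$ is Koszul, and let $P$ be monic irreducible of degree $n$ with $K_*(E_P)\neq 0$.

For $a\in E_P$, let $\tilde a\in E[y]$ be its representative of degree less than $n$. If $a\neq b$, then $\tilde a-\tilde b$ is non-zero and has degree less than $n$. So the rule $\omega_{ab}\mapsto\{\tilde a-\tilde b\}$ gives a factorization
$$\B(E_P)\longrightarrow L_{n-1}\xrightarrow{\ \rho_P\ }K_*(E_P)$$
of $\beta_{E_P}$. Since the composite is large, so is $\rho_P$. By Lemma \ref{levin}, the $L_{n-1}$-module $K_*(E_P)$ is linear. Lemmas \ref{filt} and \ref{ext} now show that $L_n$ is Koszul.
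\end{proof}

\begin{thm}\label{main}
Let $F$ be the function field of a smooth isotropic variety of dimension $d$ over $k$. Assume that $d\leq 2$, or that $d=3$ and $F=E(y)$ for an extension $E/k$ of transcendence degree $2$. Then $\km_*(F/k)$ is a Koszul algebra, non-zero exactly in degrees $0,\dots,d$, and there is an equivalence of stable $\infty$-categories
$$\mbp_{F/k}\cell\simeq{\mathcal D}^b(\grrep({\mathcal U}(F/k))).$$
\end{thm}
\begin{proof}
For $d\leq 2$, Koszulity and the vanishing above degree $d$ are contained in Theorem \ref{large}. For $d=3$, the field $E$ is isotropic, since $K_*(E)$ maps to the non-zero ring $K_*(F)$. Theorem \ref{large} applies to all its isotropic finite extensions. So Koszulity follows from Proposition \ref{ruled}, and the vanishing from \eqref{milnor}. In all cases, the non-vanishing is Proposition \ref{basic}(4), and the equivalence is given by Theorem \ref{tan}(2).
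\end{proof}

\begin{rem}
For these fields, the Ext groups between the simple objects of the heart are therefore the groups $\km_i(F/k)$, and the heart has cohomological dimension exactly $d$. By \cite[Remark 9.9]{T}, the derived group scheme $B^\bullet_{F/k}$ constructed there is $0$-truncated.
\end{rem}

\begin{rem}\label{open}
The bound on the dimension comes only from Theorem \ref{lin}. If its analogue held in every transcendence degree, the proof of Theorem \ref{large} would give the full conjecture. We do not know whether it does. Our proof uses the diagonalization of the intersection form of a surface, for which we have no substitute in higher dimension.
\end{rem}

\section{Isotropic Tate motives over open curves and surfaces}

We finish by showing that the complement of the configuration of Proposition \ref{config} satisfies the hypotheses of Theorem \ref{tan}(1).

Let $X$ be a regular projective isotropic curve or surface with function field $F$. For an open or closed subset $Y\subset X$, let $\C_q(Y)$ be Rost's cycle complex \cite{R}. Its term of degree $i$ is the sum of the groups $K_{q-i}(k(z))$ over the points $z\in Y$ of codimension $i$ in $X$. Anisotropic subsets contribute nothing to it. For a smooth open subset $U$, we have
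\begin{equation}\label{gersten}
\mbp^{q+i,q}_{iso}(U)\cong H^i(\C_q(U))
\end{equation}
by \cite[Remark 5.9]{T} and \cite[Corollary 6.5]{R}. By Theorem \ref{large}, the complex $\C_q(X)$ is zero for $q>\dim X$.

The first lemma contains Vishik's comparison of isotropic and numerical equivalence for divisors \cite{V}.

\begin{lem}\label{wt1}
The following sequence is exact:
$$0\to K_1(F)\to\bigoplus_{\mathrm{codim}\,z=1}K_0(k(z))\to N(X)\to 0.$$
\end{lem}
\begin{proof}
The last map is surjective, and exactness in the middle follows from Proposition \ref{interp} with $n=1$. Suppose that $f$ has even order along every prime divisor with isotropic function field. If $X$ is a surface, this condition persists after blowing up a closed point. Indeed, if the exceptional curve $Y$ is isotropic, then $Y^2$ is odd, and the relation $\dv(f)\cdot Y=0$ forces the order of $f$ along $Y$ to be even. So we may assume that all the components of $\dv(f)$ are regular. Those of odd multiplicity are then anisotropic, and $\{f\}=0$ by Lemma \ref{trivial}.
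\end{proof}

In particular, for a curve, $K_1(F)$ is the space of formal $\F$-linear combinations of odd points with coefficient sum zero.

\begin{lem}\label{graph}
In the situation of Propositions \ref{config} and \ref{coord}, let $W\subset X$ be the union of all the curves of the configuration. Then the degree induces an isomorphism $H^2(\C_2(W))\cong\F$. The boundaries of the $nr$ symbols $\{x-b_\alpha,y-a_j\}$ form a basis of $H^1(\C_2(W))$.
\end{lem}
\begin{proof}
Consider the bipartite incidence graph of the components and the odd points of $W$. By Lemma \ref{wt1}, applied to each component, $H^1(\C_2(W))$ and $H^2(\C_2(W))$ are its first and zeroth homology groups with coefficients in $\F$. This graph is homotopy equivalent to the graph $\Gamma$ with a vertex for each component and an edge for each odd intersection point.

In $\Gamma$, each $S_j$ is joined to $C_\infty$ and to exactly one of $C_\alpha,C'_\alpha$ for each $\alpha$. In addition $C_\alpha$ is joined to $C'_\alpha$, and there are no other edges. So $\Gamma$ is connected, with $n+2r+2$ vertices and $(n+1)(r+1)+r$ edges. Its first Betti number is $nr$.

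By \eqref{dx} and \eqref{dy}, the boundaries of the given symbols lie in $\C_2(W)$. For $l\geq 1$, the residue of $\{x-b_\alpha,y-a_j\}$ along $S_l$ is $\delta_{jl}\{x-b_\alpha\}$. The classes $\{x-b_\alpha\}$ are independent in $K_1(k(x))$, and they remain so in the odd degree extension $k(S_l)$. Hence the $nr$ boundaries are independent.
\end{proof}

\begin{lem}\label{wt2}
For every regular projective isotropic surface $X_0$, the complex $\C_2(X_0)$ is exact in degrees $0$ and $1$, and the degree induces an isomorphism $H^2(\C_2(X_0))\cong\F$.
\end{lem}
\begin{proof}
Pushforward along the blow-up of a closed point is a surjection of complexes $\C_2$. Its kernel is zero if the point is even. If the point is odd, the kernel is acyclic, by Lemma \ref{wt1} for the exceptional curve. So cocycles lift to cocycles along any sequence of such blow-ups.

Let $c$ be a cocycle of degree 1 or 2, and apply Proposition \ref{config} with $D$ containing its support. A lift of $c$ to $X$ lies in $\C_2(W)$. By Lemma \ref{graph} it is a boundary in $\C_2(X)$, provided, in degree 2, that the zero-cycle $c$ has even degree. Pushing forward, we see that $c$ is a boundary.

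Now let $c\in K_2(F)$ be a cocycle of degree 0. Write it as a sum of symbols, and choose $D$ containing the zeros and poles of their entries. The Arnold relation reads
$$\{y-a_i,y-a_j\}=\{a_i-a_j,y-a_i\}+\{a_i-a_j,y-a_j\}.$$
So, by parts (2) and (3) of Proposition \ref{coord}, the class $c$ is a combination of the symbols $\{x-b_\alpha,y-a_j\}$. It is still a cocycle on $X$, hence it vanishes by Lemma \ref{graph}.
\end{proof}

\begin{thm}\label{artin}
Every smooth isotropic curve or surface $V$ over $k$ has a dense open subset $U$ such that $\mbp^{p,q}_{iso}(U)=0$ for $p\neq q$ and $\mbp^{**}_{iso}(U)$ is a finite-dimensional Koszul algebra. Consequently, there is an equivalence of stable $\infty$-categories
$$\mbp^{iso}_U\cell\simeq{\mathcal D}^b(\grrep(\uiso(U))).$$
\end{thm}
\begin{proof}
We may assume that $V$ is affine, and hence open in a regular projective variety $X_0$. If $V$ is a curve, shrink it to an open subset $U$ whose complement contains $r+1\geq 1$ odd points. By \eqref{gersten} and Lemma \ref{wt1}, the cohomology of $U$ consists of $\F$ in bidegree $(0,0)$ and $\F^r$ in bidegree $(1,1)$. This algebra is Koszul by Lemma \ref{ext}.

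If $V$ is a surface, apply Proposition \ref{config} with $D=X_0\setminus V$. Let $U\subset X$ be the complement of $W$ and of the anisotropic curves in part (2) of that proposition. Then $\pi$ identifies $U$ with a dense open subset of $V$, and $\C_q(U)=\C_q(X)/\C_q(W)$.

The $n+2r+2$ components of $W$ span $N(X)$, which has dimension $r+2$. By Lemma \ref{wt1}, we get that $H^1(\C_1(U))=0$ and that $H^0(\C_1(U))$ has dimension $n+r$. By \eqref{dx} and \eqref{dy}, the classes $\{x-b_\alpha\}$ and $\{y-a_j\}$ form a basis of the latter. By Lemmas \ref{graph} and \ref{wt2}, the complex $\C_2(U)$ has cohomology only in degree 0, with basis the symbols $\{x-b_\alpha,y-a_j\}$.

Thus $\mbp^{p,q}_{iso}(U)=0$ for $p\neq q$, and restriction to the generic point identifies $\mbp^{**}_{iso}(U)$ with a subalgebra of $K_*(F)$. This subalgebra is free, with basis $1$ and the $\{y-a_j\}$, over
$$R=\F\oplus\bigoplus_\alpha\F\cdot\{x-b_\alpha\},$$
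which is itself a subalgebra because $K_2(k(x))=0$. Applying Lemma \ref{ext} twice, we see that $R$ and $\mbp^{**}_{iso}(U)$ are Koszul. The equivalence now follows from Theorem \ref{tan}(1).
\end{proof}

\end{document}
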